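\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mbar}[2]{\overline{\mathcal{M}}_{#1,#2}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}{Remark}

\title[Pole cancellation and tautological relations]{Pole cancellation and
tautological relations on moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

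\begin{document}

\begin{abstract}
We compare Pixton's $3$-spin relations with the relations that arise when a
family of semisimple cohomological field theories degenerates. We prove that
the negative $r$-spin relations generate Pixton's ideal if and only if
$r\geq 3$, which answers a question of Chidambaram, Garcia-Failde and
Giacchetto. We also prove that every tautological relation in cohomology
arises from a family over a singular curve.
\end{abstract}

\maketitle

A generically semisimple cohomological field theory (CohFT) $\Omega$ is given,
away from its discriminant, by the graph sum of Givental and Teleman. The terms
of this sum need not extend across the discriminant, and the cancellation of
their poles generates an ideal $\cI^\Omega$ of tautological relations on the
spaces $\Mbar{g}{n}$. For Witten's $3$-spin theory this is the ideal $\cP$ of
{\em Pixton's relations} (\cite{Pix,PPZ}). For any other theory that
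degenerates there are two inclusions to consider:

\begin{description}
\item[Lower bound] The relations of $\Omega$ imply Pixton's relations,
\begin{equation}
\cP\subseteq\cI^\Omega.
\end{equation}
\item[Upper bound] The relations of $\Omega$ follow from Pixton's relations,
\begin{equation}
\cI^\Omega\subseteq\cP.
\end{equation}
\end{description}

Janda's comparison theorem \cite{Ja18} gives both inclusions for families
obtained by shifting a convergent CohFT with flat unit along its Frobenius
manifold. The deformed Theta classes of Chidambaram, Garcia-Failde and
Giacchetto \cite{CGG} are not of this kind. They give, for each $r\geq2$, an
ideal $\cN^r$ of {\em negative $r$-spin relations} (Def.~\ref{def:ideals}), and
in \cite{CGG} it is asked whether either inclusion holds. Genlik and Janda
recently proved the upper bound $\cN^r\subseteq\cP$ (\cite[Theorem A]{GJ}), and
they list the lower bound as an open question. We answer it for every $r$.

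\begin{proposition}\label{prop:neg}
For $r\geq3$ the negative $r$-spin relations imply Pixton's relations:
$\cP\subseteq\cN^r$.
\end{proposition}

Together with the theorem of Genlik and Janda this gives:

\begin{corollary}
$\cN^r=\cP$ for every $r\geq 3$.
\end{corollary}

\begin{proposition}\label{prop:two}
The ideal $\cN^2_{g,n}$ is zero for $g\leq1$, and it does not contain
$\cP_{g,n}$ for any $g\geq2$ and $n\geq 0$.
\end{proposition}

Our last result shows that no upper bound holds for arbitrary families over a
reduced base, which is the setting of \cite[\S2.8]{GJ}. Let $\cK_{g,n}$ be the
ideal of all tautological relations in $H^*(\Mbar{g}{n})$.

\begin{proposition}\label{prop:all}
For every stable $(g,n)$ there is a CohFT $\Omega$ over a reduced affine curve,
semisimple away from one point, such that $\cI^\Omega_{g,n}=\cK_{g,n}$.
\end{proposition}

Pixton's relations were proved in cohomology by Pandharipande, Pixton and
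Zvonkine \cite{PPZ} and in Chow by Janda \cite{Ja17}. They were conjectured to
be complete. A counterexample in very large genus was proposed in \cite{OAI},
and Canning, Kong, Pandharipande, Petersen, Pixton and Schmitt proved that
$\cP_{2,14}\neq\cK_{2,14}$ (\cite{CKPPPS}). Proposition~\ref{prop:all} therefore
yields:

\begin{corollary}
There is a generically semisimple CohFT over a reduced curve whose relations on
$\Mbar{2}{14}$ do not follow from Pixton's relations.
\end{corollary}

\begin{remark}
The proof of Proposition~\ref{prop:neg} uses few of the generators of $\cN^r$.
For any fixed $k_0$, the generators in which at least $k_0$ of the indices $a_j$
equal $1$ already suffice. The proof takes place in the strata algebra and does
not use the geometry of Witten's class.
\end{remark}

\begin{remark}
The theory in Proposition~\ref{prop:all} is not a shift, and its unit need not be
flat, so there is no conflict with \cite{Ja18}. Its base is built from the
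integrals of the theory and is singular in general. The proposition describes
which relations pole cancellation can reach; it is not a procedure for finding
them. We do not decide the upper bound over a smooth base.
\end{remark}

Notation and the graph sums are set up in \S\ref{sec:background}.
Propositions~\ref{prop:neg}, \ref{prop:two} and~\ref{prop:all} are then proved
in \S\ref{sec:neg}, \S\ref{sec:two} and \S\ref{sec:all}.

\section{Background}\label{sec:background}

We use complex coefficients. The ideals $\cP$ and $\cN^r$ are defined over
$\mathbb{Q}$, so nothing is lost in comparing them over $\CC$.

The {\em strata algebra} $\cS_{g,n}$ (\cite[Appendix A]{GP}, \cite{PPZ}) has a
basis of decorated stable graphs $[\Gamma,\gamma]$. Here $\gamma$ is a monomial
in the classes $\kappa_a$ $(a\geq1)$ at the vertices and $\psi_h$ at the
half-edges and legs. A symbol is zero if its decoration at some vertex $u$ has
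degree greater than $3g_u-3+n_u$. We write $\kappa_0=2g_u-2+n_u$ at the vertex
$u$. The ideal $\cK_{g,n}$ is the kernel of the map
$[\Gamma,\gamma]\mapsto\xi_{\Gamma*}\gamma$ to $H^*(\Mbar{g}{n})$, where
$\xi_\Gamma$ is the gluing morphism.

A {\em tautological ideal} is a system of ideals $\cI_{g,n}\subseteq\cS_{g,n}$
that is stable under permutations of the markings, under the forgetful
push-forwards $\pi_*$, and under gluing push-forwards with arbitrary classes at
the other vertices.

\begin{definition}\label{def:datum}
A {\em datum} $D$ of rank $N$ consists of an $N$-dimensional vector space $V$
with a nondegenerate symmetric form $\eta$, invertible series
$Y_1,\ldots,Y_N\in\CC[[\psi]]$, and a series
$\Phi(\psi)\in\Hom(V,\CC^N)[[\psi]]$ such that
\begin{equation}\label{eq:symp}
\Phi(\psi)\Phi(-\psi)^t=1.
\end{equation}
The transpose is taken with respect to $\eta$ and the standard form on $\CC^N$.
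Put
\begin{equation}\label{eq:edge}
E(\psi,\psi')=\frac{1-\Phi(\psi)\Phi(\psi')^t}{\psi+\psi'},\qquad
Y_i=Y_i(0)\exp\Big(\sum_{a\geq1}c_{i,a}\psi^a\Big).
\end{equation}
The class $\Omega^D_{g,n}(v_1,\ldots,v_n)\in\cS_{g,n}$ is the sum, over stable
graphs $\Gamma$ weighted by $1/|\Aut\Gamma|$ and over colorings of the vertices
by $1,\ldots,N$, of the graph $\Gamma$ decorated with
\begin{itemize}
\item $K_i=Y_i(0)^{-\kappa_0}\exp(-\sum_{a\geq1}c_{i,a}\kappa_a)$ at a vertex of
color $i$,
\item $E_{ij}(\psi_h,\psi_{h'})$ at an edge $(h,h')$ joining the colors $i$ and
$j$,
\item the $i$-th entry of $\Phi(\psi_k)v_k$ at the $k$-th leg, if its vertex has
color $i$.
\end{itemize}
\end{definition}

The sum is unchanged if we permute the colors, or change the sign of both $Y_i$
and the $i$-th row of $\Phi$. It is Givental's graph sum, with
$\Phi=\Phi(0)R^{-1}$ and translation $T_i=\psi(Y_i(0)-Y_i(\psi))$. Its image in
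cohomology is a semisimple CohFT, whose unit need not be flat. By Teleman's
theorem \cite{Te}, every semisimple CohFT has this form for $n\geq1$, and it
determines its datum up to the changes just described.

Let $\Omega$ be a CohFT over a reduced algebra $A$ whose discriminant $\Delta$
is not a zero divisor. Its graph sums have coefficients in $A[\Delta^{-1}]$. As
in \cite[\S2.8]{GJ}, the ideal $\cI^\Omega$ is the smallest tautological ideal
modulo which they have coefficients in $A$.

We will need the action of $\pi_*$ on graph sums. If the last leg lies on a
trivalent vertex of genus $0$, then $\pi_*$ contracts that vertex. In all other
cases it acts as follows.

\begin{lemma}\label{le:forget}
Suppose that the last leg carries a series $L(\psi_{n+1})$ and lies on a vertex
of color $i$ that remains stable without it. Let $F$ be a polynomial in the
classes $\psi_h$ of the other half-edges and legs at this vertex, and write
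$L/Y_i=\sum_kP_k\psi^k$. Then
\begin{equation}\label{eq:forget}
\pi_*\big(K_i\,F\,L(\psi_{n+1})\big)
=K_i\Big(F\sum_{k\geq0}P_{k+1}\kappa_k
+P_0\sum_h\frac{F-F|_{\psi_h=0}}{\psi_h}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The rule $\kappa_a=\pi^*\kappa_a+\psi_{n+1}^a$, valid for $a\geq0$, gives
$K_i=\pi^*K_i/Y_i(\psi_{n+1})$. Now apply
$\pi_*(F\psi_{n+1}^{k+1})=F\kappa_k$ and the string equation. These are the
rules by which $\pi_*$ is defined on the strata algebra.
\end{proof}

Our main examples come from stationary phase. Let $p$ be a nondegenerate
critical point of a holomorphic function $x(z)$, and choose a coordinate $\zeta$
with $x=x(p)+\zeta^2/2$. For a holomorphic form
$\omega=\sum_k\omega_k\zeta^kd\zeta$ put
\begin{equation}
I_p(\omega)=\sum_{k\geq0}(2k-1)!!\,\omega_{2k}\,\psi^k .
\end{equation}
This is the formal expansion of
$(2\pi\psi)^{-1/2}\int e^{-(x-x(p))/\psi}\omega$, and its sign depends on the
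choice of $\zeta$. We have
\begin{equation}\label{eq:parts}
I_p(f\,dz)\big|_{\psi=0}=\frac{f(p)}{\sqrt{x''(p)}},\qquad
I_p(h\,dx)=\psi\,I_p(dh).
\end{equation}
If $x$ and $\omega$ depend on a parameter $s$, differentiation under the
integral gives
\begin{equation}\label{eq:vary}
\psi\,\partial_sI_p(\omega)=\psi\,I_p(\partial_s\omega)
+(\partial_sx)(p)\,I_p(\omega)-I_p(\partial_sx\cdot\omega).
\end{equation}

Take $x=z^r/r-\epsilon z$ with $\epsilon\neq0$ and critical points
$z_1,\ldots,z_{r-1}$. Let $V$ be the space of polynomials of degree at most
$r-2$, and set
\begin{equation}\label{eq:phi}
\eta(f,f')=\sum_i\frac{f(z_i)f'(z_i)}{x''(z_i)},\qquad
\Phi(\psi)f=\big(I_{z_i}(f\,dz)\big)_i \qquad (f,f'\in V).
\end{equation}
This is the $R$-matrix of hyper-Airy series, and it satisfies \eqref{eq:symp}.
We quote two known identifications.
\begin{itemize}
\item With $Y_i=I_{z_i}(z^{-2}dz)$ and $v_a=z^{a-1}$ for $1\leq a\leq r-1$, it is
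the datum of the deformed Theta class (\cite{CGG}). In the dictionary of
\cite{DOSS} it corresponds to the spectral curve $x=z^r/r-\epsilon z$,
$y=-1/z$.
\item With $r=3$ and $Y_i=I_{z_i}(dz)$, it is the datum of the shifted $3$-spin
theory (\cite{PPZ}, \cite{Ja14}).
\end{itemize}
The normalizations in these references differ from ours by a nonzero factor on
each homogeneous part of each class, which does not affect the ideals.

\begin{definition}\label{def:ideals}
Set $\epsilon=1$ and $|a|=\sum a_j$. Let $\Theta^d_{g,n}(a)$ be the degree $d$
part of the first graph sum evaluated on $v_{a_1},\ldots,v_{a_n}$. The
tautological ideal $\cN^r$ is generated by the $\Theta^d_{g,n}(a)$ with
$n\geq1$ and
\begin{equation}\label{eq:negrange}
rd>(r+2)(g-1)+n+|a|.
\end{equation}
For $a\in\{0,1\}^n$ let $W^d_{g,n}(a)$ be the degree $d$ part of the second graph
sum evaluated on $z^{a_1},\ldots,z^{a_n}$. The tautological ideal $\cP$ is
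generated by the $W^d_{g,n}(a)$ with
\begin{equation}\label{eq:posrange}
3d>g-1+|a|.
\end{equation}
\end{definition}

In both cases the inequality selects the terms that have a pole at
$\epsilon=0$.

\section{The lower bound for $r\geq3$}\label{sec:neg}

The proof of Proposition~\ref{prop:neg} rests on a comparison of two rates of
growth in the number of markings. An extra insertion of $v_1$ raises the
threshold for $d$ in \eqref{eq:negrange} by $2/r$, while forgetting it lowers
the degree by $1$. In a fixed final degree, therefore, all but finitely many of
these push-forwards are relations. We show that they are the Taylor coefficients
of a one-parameter family of graph sums, which is thus polynomial modulo
$\cN^r$. The family passes through a point where two critical points of $x$
collide, and the absence of a pole there gives Pixton's relations.

Fix $r\geq3$ and put
\begin{equation}
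x=\frac{z^r}{r}+sz^2-z,\qquad x'=z^{r-1}+2sz-1 .
\end{equation}
The critical points $z_i$ are never zero. They are distinct for $s$ outside a
finite set $\Sigma$, and $0\notin\Sigma$. For $s\notin\Sigma$ define $V$, $\eta$
and $\Phi$ by \eqref{eq:phi}, and let $Y_i=I_{z_i}(z^{-2}dz)$. We write all
matrices in the basis
\begin{equation}
f_a=z^{a-1}\quad(1\leq a\leq r-2),\qquad f_{r-1}=z^{r-2}+s .
\end{equation}
Let $U=\diag(z_i^2)$, and let $M$ be multiplication by $z^2$ on
$V=\CC[z]/(x')$. The operator $M$ is self-adjoint. By \eqref{eq:parts}, the map
$\Phi(0)$ is an isometry and
\begin{equation}\label{eq:M}
\Phi(0)^t\,U\,\Phi(0)=M .
\end{equation}

\begin{lemma}\label{le:ode}
For $s\notin\Sigma$ we have $\eta(f_a,f_b)=\delta_{a+b,r}$ and
\begin{equation}\label{eq:ode}
\psi\,\partial_s\Phi=U\Phi-\Phi M,\qquad
\psi\,\partial_sY_i=z_i^2Y_i-(\Phi f_1)_i .
\end{equation}
Moreover $\Phi$ satisfies \eqref{eq:symp}.
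\end{lemma}

\begin{proof}
Expand $1/x'$ at infinity. For $k,l\leq r-2$ we find that $\eta(z^k,z^l)$ is $1$
if $k+l=r-2$, is $-2s$ if $k+l=2r-4$, and is $0$ otherwise. This gives the first
claim.

Write $z^2f_a=Mf_a+h_ax'$. The polynomial $h_a$ is constant for $a\leq r-2$ and
monic of degree one for $a=r-1$. In both cases $dh_a/dz=\partial_sf_a$. By
\eqref{eq:parts},
\begin{equation}
I_{z_i}(z^2f_a\,dz)=I_{z_i}(Mf_a\,dz)+\psi\,I_{z_i}(\partial_sf_a\,dz).
\end{equation}
Since $\partial_sx=z^2$, both equations in \eqref{eq:ode} now follow from
\eqref{eq:vary}.

Put $G=\Phi(-\psi)^t\Phi(\psi)=\sum_kG_k\psi^k$, so that $G_0=1$. By
\eqref{eq:ode} we have $\psi\partial_sG=[M,G]$, that is,
$\partial_sG_k=[M,G_{k+1}]$. At $s=0$ all $G_k$ with $k\geq1$ vanish. By
induction on the order, so do all their derivatives. The $G_k$ are holomorphic
on the connected set $\CC\setminus\Sigma$, and hence $G=1$.
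\end{proof}

We thus have a datum for each $s\notin\Sigma$. Its graph sums $\Omega_{g,n}$ are
single-valued holomorphic functions of $s\in\CC\setminus\Sigma$. In cohomology
the next lemma is the familiar compatibility of Givental's formula with shifts.
We need it before any relation is imposed.

\begin{lemma}\label{le:shift}
For every stable $(g,n)$ the following identity holds in $\cS_{g,n}$:
\begin{equation}
\partial_s\,\Omega_{g,n}(f_{a_1},\ldots,f_{a_n})
=\pi_*\,\Omega_{g,n+1}(f_{a_1},\ldots,f_{a_n},f_1).
\end{equation}
\end{lemma}

\begin{proof}
A stable graph with $n+1$ legs is the same as a stable graph $\Gamma$ with $n$
legs together with a choice of a vertex, a leg or an edge of $\Gamma$. In the
last two cases the new leg sits on a trivalent rational vertex inserted into the
chosen leg or edge. This correspondence respects the weights $1/|\Aut|$. We fix a
colored graph $\Gamma$ and match the terms on the right with the terms of the
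Leibniz rule on the left.

{\em Vertices.} Apply Lemma~\ref{le:forget} with $L=(\Phi f_1)_i$. By
\eqref{eq:ode},
\begin{equation}
L/Y_i=z_i^2-\psi\,\partial_s\log Y_i .
\end{equation}
Hence $P_0=z_i^2$, and the first term of \eqref{eq:forget} replaces $K_i$ by
$\partial_sK_i$. We distribute the second term over the legs and edges of
$\Gamma$. Note also that an inserted trivalent vertex of color $j$, together
with the new leg, contributes the factor $(\Phi(0)f_1)_j/Y_j(0)=z_j^2$.

{\em Legs.} By \eqref{eq:edge}, \eqref{eq:M} and \eqref{eq:ode}, the terms
assigned to a leg replace $\Phi(\psi)$ by
\begin{equation}
U\,\frac{\Phi(\psi)-\Phi(0)}{\psi}+E(\psi,0)\,U\,\Phi(0)
=\frac{U\Phi(\psi)-\Phi(\psi)M}{\psi}=\partial_s\Phi(\psi).
\end{equation}

{\em Edges.} The terms assigned to an edge replace $E=E(\psi,\psi')$ by
\begin{equation}\label{eq:edgeterm}
U\,\frac{E-E(0,\psi')}{\psi}+\frac{E-E(\psi,0)}{\psi'}\,U
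+E(\psi,0)\,U\,E(0,\psi').
\end{equation}
Put $H=\Phi(\psi)\Phi(\psi')^t=1-(\psi+\psi')E$. By \eqref{eq:M} we have
$\Phi(\psi)M\Phi(\psi')^t=H(\psi,0)\,U\,H(0,\psi')$. Therefore \eqref{eq:ode}
gives
\begin{align}
\partial_sE
&=-\frac{1}{\psi+\psi'}\Big(\frac{UH}{\psi}+\frac{HU}{\psi'}\Big)
+\frac{H(\psi,0)\,U\,H(0,\psi')}{\psi\psi'}\\
&=\frac{UE}{\psi}+\frac{EU}{\psi'}
+\frac{\big(1-\psi E(\psi,0)\big)\,U\,\big(1-\psi'E(0,\psi')\big)-U}{\psi\psi'},
\end{align}
and this equals \eqref{eq:edgeterm}.
\end{proof}

\begin{lemma}\label{le:poly}
The image of $\Omega_{g,n}(f_{a_1},\ldots,f_{a_n})$ in $\cS_{g,n}/\cN^r_{g,n}$ is
a polynomial in $s$.
\end{lemma}

\begin{proof}
At $s=0$ we have $f_a=v_a$. By Lemma~\ref{le:shift}, the $k$-th derivative at
$s=0$ of the degree $d$ part is obtained by forgetting the last $k$ markings
from
\begin{equation}
\Theta^{d+k}_{g,n+k}(a_1,\ldots,a_n,1,\ldots,1).
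\end{equation}
For this class the inequality \eqref{eq:negrange} reads
\begin{equation}
(r-2)k>(r+2)(g-1)+n+|a|-rd ,
\end{equation}
and it holds for all large $k$ because $r\geq3$. So the image is a polynomial
near $s=0$, and by analytic continuation on all of $\CC\setminus\Sigma$.
\end{proof}

It remains to study a point of $\Sigma$. We factor the $R$-matrix through that
of the $3$-spin theory, following the method of Janda \cite{Ja14,Ja18}.

\begin{proof}[Proof of Proposition~\ref{prop:neg}]
The equations $x'(c)=x''(c)=0$ are equivalent to
\begin{equation}
c^{r-1}=-\frac1{r-2},\qquad s=\frac{r-1}{2(r-2)c}.
\end{equation}
Fix a solution $(c,s_0)$. Since $s_0$ determines $c$, this is the only
degenerate critical point for $s=s_0$, and $x'''(c)=(r-1)(r-2)c^{r-3}\neq0$. Let
$\cO$ be the ring of germs of holomorphic functions of $s$ at $s_0$. By the
versality of the $A_2$ unfolding (\cite{CFU}), there is a holomorphic coordinate
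$w=w(z,s)$ near $(c,s_0)$, with $w(c,s_0)=0$, such that
\begin{equation}
x=\frac{w^3}{3}-\phi\,w+u,\qquad\phi,u\in\cO,\quad\phi(s_0)=0 .
\end{equation}
For $s\neq s_0$ near $s_0$ we have $\phi\neq0$. Write $\phi=\delta^2$, and give
the critical points $w=\pm\delta$ the colors $\pm$. For the other $r-3$ colors,
the series $Y_i$ and the rows of $\Phi$ have coefficients in $\cO$, and
$Y_i(0)$ is a unit.

Let $F(w,s)$ be holomorphic near $(0,s_0)$. Weierstrass division gives
$F=p_0+q_0w+(w^2-\phi)h$ with $p_0,q_0\in\cO$. Applying \eqref{eq:parts} to the
last term and iterating, we get
\begin{equation}\label{eq:reduce}
I_\pm(F\,dw)=p(\psi)\,I_\pm(dw)+q(\psi)\,I_\pm(w\,dw),\qquad
p,q\in\cO[[\psi]].
\end{equation}
The series $p$ and $q$ are the same for both signs, and $p(0)$ takes the value
$F(0,s_0)$ at $s_0$.

Define a second datum with the same series $Y_i$. Its space is
$V'=\langle1,w\rangle\oplus\CC^{r-3}$, with $\eta(w^a,w^b)=\delta_{a+b,1}$ on
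the first summand and the standard form on the second. Its matrix $\Phi'$ is
block diagonal. It sends $w^a$ to $(I_+(w^adw),I_-(w^adw))$ and is the identity
on $\CC^{r-3}$. The first block is \eqref{eq:phi} for $r=3$ and
$\epsilon=\phi$, so $\Phi'$ satisfies \eqref{eq:symp}. Let $\Omega'$ be the
graph sum of this datum.

We claim that $\Omega'$ is bounded modulo $\cN^r$ as $s\to s_0$. By
\eqref{eq:reduce} we have $\Phi=\Phi'\rho$, where $\rho(\psi)$ has coefficients
in $\cO$. Since $\Phi$ and $\Phi'$ both satisfy \eqref{eq:symp}, the inverse of
$\rho$ is $\sigma(\psi)=\rho(-\psi)^t$, which again has coefficients in $\cO$.
Then $\Phi'=\Phi\sigma$, and the two edge terms are related by
\begin{equation}
E'=E+\Phi(\psi)\,C\,\Phi(\psi')^t,\qquad
C=\frac{1-\sigma(\psi)\sigma(\psi')^t}{\psi+\psi'}.
\end{equation}
Here $C$ is a power series with coefficients in $\cO$. Expand each edge of
$\Omega'$ into these two terms, and group the summands by the graph obtained by
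contracting the edges of type $E$. We get
\begin{equation}\label{eq:regroup}
\Omega'_{g,n}(v'_1,\ldots,v'_n)=\sum_\Gamma\frac1{|\Aut\Gamma|}\,
\xi_{\Gamma*}\bigotimes_u\Omega_{g_u,n_u},
\end{equation}
where $\sigma(\psi_k)v'_k$ is inserted at the $k$-th leg and $C$ at each edge. By
Lemma~\ref{le:poly}, each $\Omega_{g_u,n_u}$ is the sum of a polynomial in $s$
and a function with values in $\cN^r$. The ideal $\cN^r$ is stable under gluing
and under multiplication by $\psi$ classes, so the claim follows.

Let $\Omega''_{g,n}(a)$ be the part of $\Omega'_{g,n}(w^{a_1},\ldots,w^{a_n})$ in
which all vertices have colors $\pm$. The term $E'$ vanishes on the other colors,
so this is the whole class if $n\geq1$. If $n=0$, the remaining terms are single
vertices without edges, and they are bounded. Thus $\Omega''_{g,n}(a)$ is also
bounded modulo $\cN^r$.

We now compute its leading term. Let $A_{\pm,a}(\psi)$ be the value of
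$I_\pm(w^adw)$ at $\delta=1$. Rescaling $w$ gives
\begin{equation}
I_\pm(w^adw)=\delta^{a-1/2}A_{\pm,a}(\psi/\delta^3).
\end{equation}
Apply \eqref{eq:reduce} to the form $z^{-2}dz$. It gives
$Y_\pm(\psi)=\delta^{-1/2}\,\overline Y_\pm(\psi/\delta^3)$, where
\begin{equation}
\overline Y_\pm(\psi)=p(\delta^3\psi)A_{\pm,0}(\psi)
+\delta\,q(\delta^3\psi)A_{\pm,1}(\psi).
\end{equation}
As $s\to s_0$ this series converges coefficientwise to $b\,A_{\pm,0}(\psi)$. The
constant $b$ is nonzero, because $z^{-2}dz$ does not vanish at $c$. In degree
$d$ the factors $Y_\pm(0)^{-\kappa_0}$ contribute $\delta^{g-1+n/2}$, the legs
contribute $\delta^{|a|-n/2}$, and each unit of degree (from an edge, a $\psi$
class or a $\kappa$ class) contributes $\delta^{-3}$. Hence
\begin{equation}
\lim_{s\to s_0}\delta^{3d-(g-1)-|a|}\,\big[\Omega''_{g,n}(a)\big]_d
=b^{-(2g-2+n)}\,W^d_{g,n}(a)
\end{equation}
in the finite-dimensional space $\cS_{g,n}$. If \eqref{eq:posrange} holds, the
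exponent of $\delta$ is positive, and the left side is zero modulo
$\cN^r_{g,n}$. So every generator of $\cP$ lies in $\cN^r$.
\end{proof}

\section{Failure of the lower bound for $r=2$}\label{sec:two}

For $r=2$ the two rates compared in \S\ref{sec:neg} are equal, and forgetting
markings gains nothing. Condition \eqref{eq:negrange} becomes $d>2g-2+n$, and the
generators are the relations among $\kappa$ classes conjectured by Kazarian and
Norbury \cite{KN}.

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $\cJ$ be spanned by the classes $\xi_{\Gamma*}\bigotimes_u\alpha_u$, with
$\alpha_u\in\cS_{g_u,n_u}$ homogeneous and
\begin{equation}\label{eq:big}
\deg\alpha_u>2g_u-2+n_u
\end{equation}
for at least one vertex $u$. The algebra $\cS_{g_u,n_u}$ vanishes above degree
$3g_u-3+n_u$, so in a nonzero class such a vertex has $g_u\geq2$. In particular
it is never contracted by $\pi_*$. Forgetting a leg at this vertex lowers both
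sides of \eqref{eq:big} by one. It follows that $\cJ$ is stable under $\pi_*$. It
is stable under gluing by construction, and under multiplication by the
projection formula. Hence $\cJ$ is a tautological ideal containing $\cN^2$, and
$\cN^2_{g,n}=0$ for $g\leq1$.

Now let $g\geq2$. An element of $\cJ_{g,n}$ of degree $g-1$ has no term on the
graph without edges. On the other hand $W^{g-1}_{g,n}(0,\ldots,0)$ lies in
$\cP_{g,n}$. From
\begin{equation}
A_{\pm,0}(\psi)=(\pm2)^{-1/2}\Big(1\pm\frac5{48}\psi+\cdots\Big)
\end{equation}
we see that it contains $\kappa_1^{g-1}$, on the graph without edges, with the
nonzero coefficient $2(-5/24)^{g-1}/(g-1)!$.
\end{proof}

\section{Failure of the upper bound}\label{sec:all}

For Proposition~\ref{prop:all} we take as base the ring generated by the
integrals of sufficiently many semisimple theories of large rank. A linear
functional that kills the resulting relations is then, on all these theories, a
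polynomial in their integrals. Invariant theory rewrites the polynomial as a sum
over graphs, and a direct sum of $k$ copies of a theory separates the connected
graphs from the rest. The idea of testing tautological classes against Givental's
group goes back to Lee \cite{Lee} and to Faber, Shadrin and Zvonkine \cite{FSZ}.
We first check that there are enough data.

\begin{lemma}\label{le:span}
The classes $\Omega^D_{g,n}(v_1,\ldots,v_n)$, for all data $D$ and all vectors
$v_k$, span $\cS_{g,n}$.
\end{lemma}

\begin{proof}
Let $\cS'$ be their span. Choose $m$ colors, invertible series
$Y_1,\ldots,Y_m$, vectors $L_1,\ldots,L_n\in\CC^m[\psi]$, and any polynomial
matrix with $E(\psi,\psi')^t=E(\psi',\psi)$. We first show that the graph sum
with these vertex, leg and edge terms lies in $\cS'$.

The matrix $1-(\psi+\psi')E$ is a symmetric tensor in
$\CC^m[\psi]\otimes\CC^m[\psi']$, so it is a finite sum
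$\sum_\alpha p_\alpha(\psi)p_\alpha(\psi')^t$. Let $\Phi_1$ be the $m\times N$
matrix whose columns are the $p_\alpha$, the $L_k$ and the $\sqrt{-1}\,L_k$. Then
\begin{equation}
\Phi_1(\psi)\Phi_1(\psi')^t=1-(\psi+\psi')E .
\end{equation}
In particular the rows of $\Phi_1$ are orthonormal for the form
$\langle a,b\rangle=a(\psi)b(-\psi)^t$ on $\CC[[\psi]]^N$. They extend to an
orthonormal basis by the Gram--Schmidt process, since $\langle a,a\rangle$ is
always an even series and an invertible even series has an even square root. We
obtain a square matrix $\Phi$ satisfying \eqref{eq:symp}. Put $Y_i=1/t$ for the
new colors, and let $v_k$ be the basis vector belonging to the column $L_k$. A
vertex of a new color carries the factor $t^{\kappa_0}$ with $\kappa_0>0$.
Letting $t\to0$ gives the required graph sum, which therefore lies in $\cS'$.

Now fix a basis element $[\Gamma,\gamma]$ and use the vertices of $\Gamma$ as
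colors, with standard basis vectors $e_u$. If the $k$-th leg lies on $u$ and
carries $\psi^a$, put $L_k=\psi^ae_u$. Let $E$ have one summand
\begin{equation}
\tau\,\big(\psi^a\psi'^{\,b}\,e_ue_{u'}^t+\psi^b\psi'^{\,a}\,e_{u'}e_u^t\big)
\end{equation}
for each edge from $u$ to $u'$ decorated by $\psi^a\psi'^{\,b}$, with a separate
variable $\tau$ for each edge. Put
$Y_u=y_u^{-1}\exp(-\sum_{a\geq1}b_{u,a}\psi^a)$. The graph sum is a polynomial in
the variables $\tau$, $y_u$ and $b_{u,a}$, and all its coefficients lie in
$\cS'$.

Take the coefficient of the monomial that is linear in each $\tau$, has degree
$2g_u-2+n_u$ in $y_u$, and has the same degree in $b_{u,a}$ as $\gamma$ has in
the class $\kappa_a$ at $u$. Every graph that contributes uses each color at
least once. Those that use each color exactly once give a positive multiple of
$[\Gamma,\gamma]$, and the others have more vertices than $\Gamma$. The lemma
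follows by descending induction on the number of vertices.
\end{proof}

Call a linear functional on $\cS_{h,m}$ {\em geometric} if it vanishes on
$\cK_{h,m}$. Let $X_N$ be the set of data on $V=\CC^N$ with its standard form.
Let $A_N$ be the algebra of functions on $X_N$ generated by the entries of the
tensors $\ell(\Omega^D_{h,m})\in(V^*)^{\otimes m}$, for all stable $(h,m)$ and
all geometric $\ell$. Replacing every $Y_i$ by $Y_i/t$ multiplies
$\Omega^D_{h,m}$ by $t^{2h-2+m}$. This grades $A_N$, with finite-dimensional
pieces and only the constants in degree zero.

\begin{lemma}\label{le:invariant}
Fix a stable $(g,n)$ and let $N$ be sufficiently large. If $\ell$ is a linear
functional on $\cS_{g,n}$ and the entries of $\ell(\Omega^D_{g,n})$ lie in
$A_N$, then $\ell$ is geometric.
\end{lemma}

\begin{proof}
Put $\chi=2g-2+n$ and $K=\chi+n$. By Lemma~\ref{le:span}, the data of rank at
most some $N_0$ already span $\cS_{g,n}$. Let $N\geq KN_0$.

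By assumption $\ell(\Omega^D_{g,n})$ is a polynomial function of finitely many
tensors $\ell_j(\Omega^D_{h_j,m_j})$ with $\ell_j$ geometric. We may take the
polynomial to be homogeneous of degree $\chi$ for the grading above. The
orthogonal group of $V$ acts on $X_N$ by composition with $\Phi$, and all these
tensors are equivariant. After averaging over the compact form of the group, the
polynomial is equivariant too. By the first fundamental theorem of invariant
theory \cite{We}, it is a linear combination of terms obtained from tensor
products of the $\ell_j(\Omega^D_{h_j,m_j})$ and of copies of $\eta$ by
contracting pairs of indices.

By the gluing axiom, a contraction along a connected graph $\Gamma$ equals
$(\bigotimes_j\ell_j)(\xi_\Gamma^*\Omega^D_{h,m})$, where
$2h-2+m=\sum_j(2h_j-2+m_j)$. This is again a geometric functional of
$\Omega^D_{h,m}$. We conclude that on $X_N$
\begin{equation}\label{eq:identity}
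\ell\big(\Omega^D_{g,n}(v_1,\ldots,v_n)\big)
=\ell_0\big(\Omega^D_{g,n}(v_1,\ldots,v_n)\big)+\sum_{j=2}^KB_j(D,v),
\end{equation}
where $\ell_0$ is geometric and $B_j$ is a linear combination of products of $j$
factors. Each factor is either some $\eta(v_k,v_l)$ or a geometric functional of
some $\Omega^D_{h,m}$ evaluated on $m$ of the vectors.

Now let $D$ be any datum of rank at most $N_0$, with vectors $v_1,\ldots,v_n$,
and let $0\leq k\leq K$. Form the direct sum of $k$ copies of $D$, and bring the
rank up to $N$ by adding a datum with $\Phi=1$ and all $Y_i=1/t$. Apply
\eqref{eq:identity} to this sum and to the vectors $(v_l,\ldots,v_l,0)$, and let
$t\to0$. Stable graphs are connected, so every factor tends to $k$ times its
value on $D$. Hence
\begin{equation}
k\,(\ell-\ell_0)\big(\Omega^D_{g,n}(v_1,\ldots,v_n)\big)
=\sum_{j=2}^Kk^jB_j(D,v)
\end{equation}
for $k=0,\ldots,K$. The two sides therefore agree as polynomials in $k$, and the
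left side is zero. By the choice of $N_0$ we get $\ell=\ell_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Take $N$ as in Lemma~\ref{le:invariant} and put $\chi=2g-2+n$. Consider the space
of functions on $X_N$ spanned by the degree $\chi$ part of $A_N$ and by the
entries of $\ell(\Omega^D_{g,n})$ for all linear functionals $\ell$. It is
finite-dimensional, so there is a nonempty finite set $Z\subset X_N$ to which it
restricts injectively. Evaluation at the data in $Z$, with $Y_i$ replaced by
$Y_i/t$, defines a graded homomorphism
\begin{equation}
A_N\longrightarrow B=\prod_{D\in Z}\CC[t].
\end{equation}
Let $A$ be its image. The images in cohomology of the graph sums have
coefficients in $A$, and they form a CohFT $\Omega$ over $A$.

The discriminant of $\Omega$ is the element $\Delta\in A$ with components
$t^{2N}\prod_iY_i(0)^{-2}$. The algebra $B$ is finite over $\CC[\Delta]$, and
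hence so is $A$. Thus $\operatorname{Spec}A$ is a reduced affine curve. Since $A$
has only the constants in degree zero, $\Delta$ vanishes at a single point. By
the uniqueness in Teleman's theorem, the graph sums of $\Omega$, viewed over
$B[\Delta^{-1}]$, are those of the rescaled data in $Z$.

Modulo $\cK$ these sums have coefficients in $A$, so $\cI^\Omega\subseteq\cK$.
Conversely, let $\ell$ be a linear functional vanishing on $\cI^\Omega_{g,n}$.
Then each entry of $\ell(\Omega_{g,n})$ lies in $A$ and has degree $\chi$. By the
choice of $Z$, the corresponding function on $X_N$ lies in $A_N$.
Lemma~\ref{le:invariant} shows that $\ell$ vanishes on $\cK_{g,n}$. Therefore
$\cI^\Omega_{g,n}=\cK_{g,n}$.
\end{proof}

All the relations in this construction disappear when the theory is pulled back
to the smooth curve $\operatorname{Spec}B$. The singularity of the base is thus
essential to our argument, and the following case remains open.

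\begin{question}
Does the upper bound $\cI^\Omega\subseteq\cP$ hold for every generically
semisimple CohFT over a smooth curve?
\end{question}

\end{document}
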